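\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lip}{\operatorname{Lip}}
\DeclareMathOperator{\diam}{diam}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\supnorm}[1]{\left\|#1\right\|_{\infty}}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{Porosity of non-expansive mappings via a weighted average.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dymond proved that, with a $\sigma$-porous set of exceptions, a non-expansive self-mapping of a non-trivial closed, bounded, convex subset of a Banach space has local Lipschitz constant one at residually many points. We give a short proof, in which the required perturbation is one explicit weighted average and its Lipschitz bound comes from one algebraic identity. The same perturbation also yields Dymond's refinement of the theorem to pairs of gauge functions.
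\end{abstract}

\section{Introduction}
Throughout this note $X$ is a Banach space and $C\subseteq X$ is a closed, bounded, convex set with at least two points. We write $\M$ for the space of non-expansive mappings $C\to C$ with the supremum metric. A member of $\M$ may have no fixed point, but De Blasi and Myjak~\cite{DBM} showed that such mappings form a $\sigma$-porous set. One might hope to explain this by Banach's fixed point theorem. In Hilbert spaces De Blasi and Myjak ruled out that explanation: using Kirszbraun's extension theorem, they proved that the strict contractions form a $\sigma$-porous set too. This prompted the following question.

\begin{quest}[Reich~\cite{Reich}]\label{q:reich}
Are the strict contractions $\sigma$-porous in $\M$ for every Banach space $X$?
\end{quest}

A positive answer was given by Bargetz and Dymond~\cite{BD}. For separable $X$ they also showed that, for most $f\in\M$, the local Lipschitz constant $\lip(f,x)$ equals one at most points $x$. That is, the set
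\[
R(f):=\set{x\in C\colon \lip(f,x)=1}
\]
is large. Dymond~\cite{Dymond} later dispensed with separability. Related results for geodesic spaces and for unbounded hyperbolic spaces appear in \cite{BDR} and \cite{BRT}. Our purpose is to give a simpler proof of the main theorem of \cite{Dymond}.

\begin{thm}[{\cite[Theorem~1.2]{Dymond}}]\label{thm:main}
For all $f\in\M$ outside some $\sigma$-lower porous subset of $\M$, the set $R(f)$ is residual in $C$.
\end{thm}

Two exceptional sets occur here, one in $\M$ and one in $C$. The second theorem of \cite{Dymond} trades the smallness of one against that of the other, and we prove it in full as well. The terminology is explained in Subsection~\ref{subsec:porous}.

\begin{thm}[{\cite[Theorem~1.3]{Dymond}}]\label{thm:dual}
Suppose that $K>1$ and that $\phi,\xi\colon(0,1/K)\to(0,\infty)$ are concave and strictly increasing, with $\lim_{t\to0}\xi(t)=0$ and $\phi(t)\xi(t)\geq t/K$ for every $t\in(0,1/K)$. Then, for all $f\in\M$ outside some $\sigma$-$\xi$-lower porous subset of $\M$, the set $C\setminus R(f)$ is $\sigma$-$\phi$-upper porous in $C$.
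\end{thm}

The difficulty in both theorems is to make a given $f\in\M$ steep at prescribed points while keeping it non-expansive. In \cite[Section~3]{Dymond} this is done in three stages. First $f$ is composed with piecewise defined radial mappings that collapse small balls. The result is then shrunk, and finally cones are attached on the collapsed balls. The Lipschitz bounds are checked piece by piece and glued along line segments.

We observe that nothing has to be collapsed or attached. Given $x\in C$, take a point $p\in C$ at a small distance $\delta$ from $f(x)$. Then the weighted average
\begin{equation}\label{eq:model}
z\mapsto\frac{\norm{z-x}f(z)+\delta p}{\norm{z-x}+\delta}
\end{equation}
is non-expansive, lies within $\delta$ of $f$, and has local Lipschitz constant one at $x$. Truncating the weight of $p$ lets us do this at all points of a separated set in a single formula. The remaining bookkeeping also becomes lighter. Theorem~\ref{thm:main} needs just one sequence of porous sets. Theorem~\ref{thm:dual} follows from the same estimate, with no inverse gauge functions and no recursively chosen scales.

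The overall strategy is Dymond's. From \cite{Dymond} we take the ideas of perturbing on a whole maximal separated set at once, of making room by shrinking the mapping slightly, and of tying the separation to $\phi$ and the size of the perturbation to $\xi$. Convex combinations with variable weights are a familiar tool in this subject; see for example \cite{BD,BDR,Medjic}. What we believe to be new is the choice of weight and of the point $p$ in \eqref{eq:model}. None of the cited results is used in our proofs.

\section{Preliminaries and Notation.}
\subsection{General notation.}
We put $D:=\diam C$ and, after a translation, assume that $0\in C$. Open balls in a metric space $M$ are written $B_M(x,r)$. We note that
\begin{equation}\label{eq:sphere}
\text{for all $x\in C$ and $t\in(0,D/2)$ there is $z\in C$ with $\norm{z-x}=t$.}
\end{equation}
Indeed, some $v\in C$ has $\norm{v-x}>t$, and $z$ can be found on the segment from $x$ to $v$.

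A set is \emph{$s$-separated} if its distinct points are at distance at least $s$ from each other. By Zorn's lemma, $C$ has a maximal $s$-separated subset for each $s>0$. Every point of $C$ is at distance less than $s$ from some point of such a subset.

\subsection{Non-expansive mappings.}
A mapping $f\colon C\to C$ belongs to $\M$ if $\norm{f(z)-f(y)}\leq\norm{z-y}$ for all $y,z\in C$. Its local Lipschitz constant at $y\in C$ is
\[
\lip(f,y):=\limsup_{z\to y,\ z\in C\setminus\set{y}}\frac{\norm{f(z)-f(y)}}{\norm{z-y}}.
\]
For $f\in\M$ and $n\in\N$, let $U_n(f)$ be the set of those $y\in C$ for which some $z\in C$ satisfies
\[
\norm{z-y}<\frac{D}{n}\qquad\text{and}\qquad\norm{f(z)-f(y)}>\left(1-\frac1n\right)\norm{z-y}.
\]
For fixed $z$, both inequalities are open conditions on $y$. Hence each $U_n(f)$ is open in $C$. Directly from the definitions, and as in \cite{BD,Dymond}, we have
\begin{equation}\label{eq:R}
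U_1(f)\supseteq U_2(f)\supseteq\dots\qquad\text{and}\qquad R(f)=\bigcap_{n\in\N}U_n(f).
\end{equation}

\subsection{Porosity and gauge functions.}\label{subsec:porous}
We use the same definitions as \cite{Dymond}, which follows Zaj\'{\i}\v{c}ek~\cite{Zajicek}. Let $(M,d)$ be either $C$ or $\M$. For $P\subseteq M$, $q\in M$ and $r>0$, let $\gamma(q,r,P)$ be the supremum of the radii of the balls of $M$ contained in $B_M(q,r)\setminus P$. Given an increasing function $\psi\colon(0,\eta)\to(0,\infty)$, the set $P$ is \emph{$\psi$-lower porous at $q$} if such balls exist for every $r>0$ and
\[
\liminf_{r\to0}\frac{\psi(\gamma(q,r,P))}{r}>0.
\]
Replacing $\liminf$ by $\limsup$ defines \emph{$\psi$-upper porous at $q$}. (Both $C$ and $\M$ are convex of diameter $D$, so the argument for \eqref{eq:sphere} gives $\gamma(q,r,P)\leq 2r$ for $r<D/4$. The quotient is therefore defined for small $r$.) A set is $\psi$-lower or $\psi$-upper porous if it is so at each of its points. The prefix $\sigma$ indicates a countable union of such sets, and $\psi$ is omitted when $\psi(t)=t$.

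If $\psi$ is also concave, then $\psi(t)/t$ is non-increasing. Hence there is $L>0$ such that
\begin{equation}\label{eq:concave}
\psi(ct)\geq c\psi(t)\quad\text{and}\quad t\leq L\psi(t)\qquad\text{for all }c\in(0,1],\ t\in(0,\eta/2).
\end{equation}
The next lemma is a variant of the easy half of \cite[Lemma~2.2]{Dymond}. It is needed only for Theorem~\ref{thm:dual}.

\begin{lemma}\label{lemma:holes}
Let $\psi$ be increasing and concave with $\lim_{t\to0}\psi(t)=0$, and let $A>0$ and $c\in(0,1]$. Call $t\in(0,\eta/2)$ good if some $q'\in M$ satisfies
\[
d(q,q')\leq A\psi(t)\qquad\text{and}\qquad B_M(q',ct)\cap P=\emptyset.
\]
If there are arbitrarily small good $t$, then $P$ is $\psi$-upper porous at $q$. If all sufficiently small $t$ are good, then $P$ is $\psi$-lower porous at $q$.
\end{lemma}
\begin{proof}
For a small good $t$, put $r:=(A+L)\psi(t)$. By \eqref{eq:concave} we have $B_M(q',ct)\subseteq B_M(q,r)\setminus P$ and
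\[
\frac{\psi(\gamma(q,r,P))}{r}\geq\frac{\psi(ct)}{r}\geq\frac{c}{A+L}.
\]
Since $r\to0$ as $t\to0$, the first assertion follows. Since $\psi$ is continuous, $r$ takes all small positive values when $t$ does, and this gives the second.
\end{proof}

\section{Perturbation by averaging.}
This section contains the only construction in the paper. Putting $\varepsilon=0$ and $\Gamma=\set{x}$ in formulae \eqref{eq:w} and \eqref{eq:g} below gives back \eqref{eq:model}.

\begin{lemma}\label{lemma:average}
Let $s\in(0,D]$, $\varepsilon\in(0,1/2]$ and $\delta:=\varepsilon s/4$, and let $\Gamma\subseteq C$ be non-empty and $s$-separated. For every $f\in\M$ there is $g\in\M$ with $\supnorm{g-f}\leq2D\varepsilon$ and
\begin{equation}\label{eq:steep}
\norm{g(z)-g(x)}\geq\norm{z-x}-\frac{2}{\delta}\norm{z-x}^2\qquad\text{for all }x\in\Gamma,\ z\in B_C(x,\delta).
\end{equation}
\end{lemma}
\begin{proof}
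For each $x\in\Gamma$ use \eqref{eq:sphere} to choose $p_x\in C$ with $\norm{p_x-f(x)}=\delta$. Then
\begin{equation}\label{eq:p}
\delta-\norm{z-x}\leq\norm{f(z)-p_x}\leq\delta+\norm{z-x}\qquad\text{for all }z\in C.
\end{equation}
For $t\geq0$ and $z\in C$ define
\begin{align}
w(t)&:=\max\set{\frac{\delta}{t+\delta}-\varepsilon,\ 0},\label{eq:w}\\
g(z)&:=(1-\varepsilon)f(z)+\sum_{x\in\Gamma}w(\norm{z-x})\,\bigl(p_x-f(z)\bigr).\label{eq:g}
\end{align}
As $w(t)=0$ for $t\geq s/4$, the sum has at most one non-zero term. By \eqref{eq:p} its norm is at most $\delta$, so $\supnorm{g-f}\leq D\varepsilon+\delta\leq2D\varepsilon$. As $0\leq w\leq1-\varepsilon$, the point $g(z)$ is a convex combination of $f(z)$, some $p_x$ and $0$. Thus $g$ maps $C$ into $C$.

To see that $g$ is non-expansive, let $y,z\in C$. If $\norm{z-y}\geq s/2$, then
\[
\norm{g(z)-g(y)}\leq(1-\varepsilon)\norm{z-y}+2\delta\leq\norm{z-y}.
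\]
If $\norm{z-y}<s/2$, then at most one point of $\Gamma$ is within $s/4$ of $\set{y,z}$. So there is $x\in\Gamma$ such that all other terms of the sum vanish at both $y$ and $z$. Write $a:=\norm{y-x}$ and $b:=\norm{z-x}$, where we may assume $a\leq b$. Then
\begin{equation}\label{eq:identity}
g(z)-g(y)=\bigl(1-\varepsilon-w(b)\bigr)\bigl(f(z)-f(y)\bigr)+\bigl(w(a)-w(b)\bigr)\bigl(f(y)-p_x\bigr).
\end{equation}
Both coefficients are non-negative. By \eqref{eq:w}, the first is at most $\frac{b}{b+\delta}$ and the second is at most $\frac{\delta}{a+\delta}-\frac{\delta}{b+\delta}=\frac{\delta(b-a)}{(a+\delta)(b+\delta)}$. Since $\norm{f(y)-p_x}\leq a+\delta$ and $b-a\leq\norm{z-y}$, we obtain
\[
\norm{g(z)-g(y)}\leq\frac{b}{b+\delta}\norm{z-y}+\frac{\delta}{b+\delta}(b-a)\leq\norm{z-y}.
\]

Finally, let $x\in\Gamma$ and $b:=\norm{z-x}<\delta$. Then $w(b)=\frac{\delta}{b+\delta}-\varepsilon$, because $\varepsilon\leq1/2$. Hence \eqref{eq:identity} with $y=x$ reads $g(z)-g(x)=\frac{b}{b+\delta}(f(z)-p_x)$. By \eqref{eq:p}, this vector has norm at least $b\,\frac{\delta-b}{\delta+b}\geq b-\frac{2}{\delta}b^2$.
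\end{proof}

\section{Porosity.}
The corresponding lemma of Dymond, \cite[Lemma~3.3]{Dymond}, achieves \eqref{eq:steep} without the quadratic error. That error is harmless, because we must in any case allow both the mapping and the point to move a little.

\subsection{Proving Theorem~\ref{thm:main}.}
\begin{lemma}\label{lemma:stable}
Let $s$, $\varepsilon$, $\Gamma$, $f$ and $g$ be as in Lemma~\ref{lemma:average}, let $n\in\N$ and put $\rho:=\varepsilon s/(128n^2)$. Then
\[
B_C(x,\rho)\subseteq U_n(h)\qquad\text{for all }x\in\Gamma\text{ and }h\in B_{\M}(g,\rho).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:sphere} there is $z\in C$ with $\norm{z-x}=8n\rho=\delta/(4n)$, and \eqref{eq:steep} gives $\norm{g(z)-g(x)}\geq(8n-4)\rho$. For $y\in B_C(x,\rho)$ we have $\norm{z-y}<(8n+1)\rho<D/n$ and
\begin{align*}
\norm{h(z)-h(y)}&\geq\norm{g(z)-g(x)}-2\supnorm{h-g}-\norm{y-x}\\
&>(8n-7)\rho>\left(1-\frac1n\right)(8n+1)\rho\geq\left(1-\frac1n\right)\norm{z-y}.\qedhere
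\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\in\N$, let $\Gamma_n$ be a maximal $(D/n)$-separated subset of $C$ and put
\[
\mc{N}_n:=\set{h\in\M\colon\Gamma_n\not\subseteq U_n(h)}.
\]
By Lemmas~\ref{lemma:average} and \ref{lemma:stable}, for every $f\in\M$ and $\varepsilon\in(0,1/2]$ the ball $B_{\M}(f,3D\varepsilon)$ contains a ball of radius $D\varepsilon/(128n^3)$ that misses $\mc{N}_n$. So $\mc{N}_n$ is lower porous.

If $f\notin\bigcup_{n}\mc{N}_n$, then $U_n(f)\supseteq U_m(f)\supseteq\Gamma_m$ whenever $m\geq n$. Each of the open sets $U_n(f)$ is therefore dense in $C$, and their intersection $R(f)$ is residual.
\end{proof}

\begin{remark*}
Convexity of the domain was used only to find the point $z$ in Lemma~\ref{lemma:stable}, and connectedness suffices for that. So Theorem~\ref{thm:main} also holds for non-expansive mappings $Z\to C$, where $Z$ is any connected metric space with at least two points. One only has to take $\Gamma_n$ to be a maximal $(D'/n)$-separated subset of $Z$, where $D':=\min\set{D,\diam Z}$.
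\end{remark*}

\subsection{Reich's question.}
A strict contraction has $R(f)=\emptyset$, so Theorem~\ref{thm:main} answers Question~\ref{q:reich}. Taking a singleton for $\Gamma$ gives an answer without Zorn's lemma, and recovers \cite[Theorem~4.2]{Dymond}.

\begin{cor}
For each $x\in C$, the mappings $f\in\M$ with $\lip(f,x)<1$ form a $\sigma$-lower porous set.
\end{cor}
\begin{proof}
By \eqref{eq:R}, this set is the union over $n\in\N$ of the sets $\set{h\in\M\colon x\notin U_n(h)}$. Each of these is lower porous by the argument given for $\mc{N}_n$, with $\set{x}$ in place of $\Gamma_n$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:dual}.}
The radius $\rho$ in Lemma~\ref{lemma:stable} is proportional to the product $\varepsilon s$. This is where the hypothesis on the product $\phi\xi$ enters.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Suppose first that $\inf\phi>0$. Then every nowhere dense set is $\phi$-upper porous. Also, every lower porous set is $\xi$-lower porous, by \eqref{eq:concave}. So Theorem~\ref{thm:main} gives the result.

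Now suppose that $\lim_{t\to0}\phi(t)=0$, and fix $t_0\in(0,1/K)$ with $\phi(t_0)\leq D$ and $\xi(t_0)\leq1/2$. For $t\in(0,t_0)$, let $\Gamma(t)$ be a maximal $\phi(t)$-separated subset of $C$. For $n,k\in\N$, put $c_n:=1/(128Kn^2)$ and
\begin{align*}
\mc{G}_{n,t}&:=\set{h\in\M\colon B_C(x,c_nt)\subseteq U_n(h)\text{ for all }x\in\Gamma(t)},\\
\mc{P}_{n,k}&:=\M\setminus\bigcup_{0<t<t_0/k}\mc{G}_{n,t}.
\end{align*}
Apply Lemmas~\ref{lemma:average} and \ref{lemma:stable} with $s=\phi(t)$, $\varepsilon=\xi(t)$ and $\Gamma=\Gamma(t)$, noting that $\rho\geq c_nt$. They show that every $f\in\M$ lies within $2D\xi(t)$ of some $g\in\M$ with $B_{\M}(g,c_nt)\subseteq\mc{G}_{n,t}$. This ball misses $\mc{P}_{n,k}$ whenever $t<t_0/k$. Hence $\mc{P}_{n,k}$ is $\xi$-lower porous, by Lemma~\ref{lemma:holes}.

Let $f\in\M\setminus\bigcup_{n,k}\mc{P}_{n,k}$ and $n\in\N$. Then $f\in\mc{G}_{n,t}$ for arbitrarily small $t$. For such $t$, every point of $C$ lies within $\phi(t)$ of some $x\in\Gamma(t)$, and $B_C(x,c_nt)$ misses $C\setminus U_n(f)$. Hence $C\setminus U_n(f)$ is $\phi$-upper porous, again by Lemma~\ref{lemma:holes}. By \eqref{eq:R}, the union of these sets over $n\in\N$ is $C\setminus R(f)$.
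\end{proof}

\end{document}
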